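\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hspace*{\fill} $\Box$ \vspace{3mm}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vt}{{\mathbf t}}
\newcommand{\vp}{{\mathbf p}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\Dn}{{\rm D}_n}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ul}{\underline}
\newcommand{\de}{\delta}

\begin{document}

\title{A short proof of the irreducibility theorem for dihedral
covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Catanese, L\"onne and Perroni
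that the $\Dn$-covers of $\bP^1_{\bC}$ of a given numerical type form an
irreducible family, including their normal forms for the monodromy.

We choose in a braid orbit two reflections which are as close to each
other as possible. Their distance is $1$ or $2$, and such a pair behaves
under braids like a single rotation. It can then be used to adjust the
other reflections one after the other.
\end{abstract}

KEY WORDS: Dihedral groups, Galois covers, Hurwitz equivalence, braid
groups, moduli of curves.

MATHEMATICS SUBJECT CLASSIFICATION: 14H10, 14H30, 20F36, 57M12.

\section*{Introduction}

A branched cover of the projective line can be reconstructed from its
branch points and the list of its local monodromies. When the branch
points travel around each other, the list is changed by a braid. Whether
a family of covers is irreducible is therefore a question about the
orbits of the braid group on a finite set. This is the method by which
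Clebsch and Hurwitz treated simple covers (\cite{Clebsch},
\cite{Hurwitz}).

For Galois covers with group $G$, braids preserve the number of local
monodromies in each conjugacy class. These numbers, taken up to
automorphisms of $G$, make up the numerical type. In general one type
contains several orbits. For cyclic groups it contains only one (see
\cite{cyclic}), and Catanese, L\"onne and Perroni proved in
\cite[Theorem 2]{CLP} that the same holds for the dihedral group $\Dn$.
Over base curves of positive genus a further invariant is needed, see
\cite{CLP2}.

Braid orbits in dihedral groups have also been studied for their own
sake. Hou \cite{Hou} classified them for $n$ a prime power and Sia
\cite{Sia} for all $n$. Berger \cite{Berger} showed that the orbit of a
sequence is determined by its product, by the subgroup it generates, and
by the number of its entries in each conjugacy class of that subgroup;
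this contains the transitivity statement of \cite{CLP}. Sequences of
reflections in the infinite dihedral group are treated in \cite{NNSW}.
None of these classifications will be used here.

The proof in \cite{CLP} rests on six lemmas. It groups the reflections
into equal pairs and distinguishes three possibilities for the subgroup
which these pairs generate. Each possibility is divided further by
parity conditions, and the last one requires a choice of integers
adapted to the prime factors of $n$.

Our purpose is to replace this by two short lemmas. The first uses one
division with remainder to bring every vector of a given type, if it
has more than two reflections, to begin with the same two entries. The
second shows that this pair and the rotations can translate any two
consecutive later reflections, while nothing else moves. Two vectors are
then made to agree from left to right, by one argument for all $n$ and
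all types. The normal forms need not be reached by explicit moves: it is
enough to check that they have the right type. A few more lines give
Berger's theorem as well (Remark \ref{general}).

\section{Preliminaries}

\paragraph{Dihedral groups.}
Let $n\geq 3$, $n'=\lfloor n/2\rfloor$, and
$\Dn=\langle\, x,y \mid x^n=y^2=(xy)^2=1\,\rangle$.
Its elements are the \emph{rotations} $x^r$ and the \emph{reflections}
$s_a:=x^ay$. We take the indices to be \emph{integers}, so that
$s_a$ and $s_{a+n}$ are two names for one element. We have
$$
s_as_b=x^{a-b},\qquad s_bs_as_b=s_{2b-a},\qquad
x^rs_ax^{-r}=s_{a+2r},\qquad s_ax^rs_a=x^{-r}.
$$
Thus the conjugates of $x^r$ are $x^{\pm r}$, and those of $s_a$ are the
$s_{a+2\ell}$, $\ell\in\bZ$. The reflections form one class for $n$ odd
and two classes for $n$ even. For $a\in\bZ$ and a positive divisor $q$
of $n$, the set
$$
H(q,a):=\{\,x^{q\ell},\ s_{a+q\ell}\mid \ell\in\bZ\,\}
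$$
is a subgroup of index $q$.

\paragraph{Hurwitz vectors and braids.}
For a sequence $\vv=(c_1,\dots,c_d)$ in a finite group $G$, we write
$\Pi(\vv)=c_1\cdots c_d$ and
${}^g\vv=(gc_1g^{-1},\dots,gc_dg^{-1})$.

\begin{definition}
The sequence $\vv$ is a \textbf{Hurwitz vector} if its entries are
different from $1$ and generate $G$, and $\Pi(\vv)=1$. The function
$\nu(\vv)$ counts its entries in each conjugacy class. The
\textbf{numerical type} of $\vv$ is the $\Aut(G)$-orbit of $\nu(\vv)$.
\end{definition}

The $i$-th generator of the braid group $\sB_d$ acts on $G^d$ by
replacing $(c_i,c_{i+1})$ with $(c_ic_{i+1}c_i^{-1},c_i)$. We write
$\vv\sim\vv'$ for sequences in the same orbit. The action commutes with
that of $\Aut(G)$, and it preserves $\Pi$, $\nu$ and the subgroup
generated by the entries. Repeating the elementary move or its inverse
gives, for any two sequences $\vu,\vw$,
\begin{equation}\label{block}
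(\vu,\vw)\ \sim\ ({}^{\Pi(\vu)}\vw,\ \vu),\qquad
(\vu,\vw)\ \sim\ (\vw,\ {}^{\Pi(\vw)^{-1}}\vu).
\end{equation}
In particular any entry can be moved, unchanged, to any position, the
entries which it passes being replaced by conjugates.

\paragraph{Moduli spaces.}
The passage to geometry consists of two standard facts, valid for every
finite group $G$. First, the connected Galois covers $X\to\bP^1$ with
$d$ branch points and group isomorphic to $G$ are parametrized by a
smooth variety, whose irreducible components correspond, through the
monodromy, to the orbits of $\sB_d\times\Aut(G)$ on Hurwitz vectors of
length $d$ (see \cite[\S 1]{FV}). Second, one orbit determines one
topological type of action on $X$, and if $X$ has genus $g\geq2$, the
curves admitting an action of this topological type form an irreducible
closed subvariety of $\mathfrak M_g$ (see \cite{Broughton}).

\section{Dihedral covers of the line}

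For a Hurwitz vector $\vv$ in $\Dn$, let $x^{\pm r_1},\dots,x^{\pm r_R}$
be its rotations, listed with multiplicity and so that
$0<r_1\leq\dots\leq r_R\leq n'$ (possibly $R=0$). Put
$x^{\ul r}=(x^{r_1},\dots,x^{r_R})$ and $|\ul r|=\sum_i r_i$.
For $n$ odd, let $k$ be the number of reflections in $\vv$. For $n$ even,
let $h\leq k$ be the numbers of its entries in the two classes of
reflections. The total number of reflections is even because
$\Pi(\vv)=1$, and positive because $\vv$ generates $\Dn$.

We shall prove Theorem 2 of \cite{CLP} in the following form.

\begin{thm}\label{main}
Hurwitz vectors $\vv,\vv'$ in $\Dn$ with $\nu(\vv)=\nu(\vv')$ satisfy
$\vv\sim\vv'$. Consequently the Hurwitz vectors of one numerical type
form a single orbit of $\sB_d\times\Aut(\Dn)$, and the corresponding
covers of $\bP^1$ form an irreducible closed subvariety of the moduli
space.

The orbit of $\vv$ under $\sB_d\times\Aut(\Dn)$ contains the following
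vector:
\begin{description}
\item[i)]
$(\,\underbrace{s_0,\dots,s_0}_{k-2},\ s_1,\ s_{1+|\ul r|},\
x^{\ul r}\,)$, for $n$ odd;
\item[ii)]
$(\,\underbrace{s_0,\dots,s_0}_{h},\ \underbrace{s_1,\dots,s_1}_{k-1},\
s_{\epsilon+|\ul r|},\ x^{\ul r}\,)$, for $n$ even and $h\neq0$,

where $\epsilon\in\{0,1\}$ is such that $\epsilon+k$ is odd;
\item[iii)]
$(\,\underbrace{s_1,\dots,s_1}_{k-2},\ s_3,\ s_{3+|\ul r|},\
x^{\ul r}\,)$, for $n$ even and $h=0$.
\end{description}
\end{thm}

\begin{remark}\normalfont
The moves used below are known. The block moves \eqref{block} are
classical, formula \eqref{slide} appears in \cite[Lemma 2.6]{CLP}, and
Lemma \ref{translate} extends \cite[Lemma 2.2]{CLP}, which concerns a
single rotation next to two reflections. The minimality argument in
Lemma \ref{closest} is a variant of the Euclidean algorithm applied to
triples of reflections in \cite[Lemma 2.1]{CLP}. The saving comes from
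minimizing over the whole orbit, so that $n$ and the rotations are taken
into account at once, and from treating the resulting pair as a rotation.
\end{remark}

\subsection{Auxiliary results}

We record the elementary move in two cases. From
$(s_a,s_{a+m})\sim(s_{a+m},s_{a+2m})$ we see that a pair of reflections
slides by multiples of its own width:
\begin{equation}\label{slide}
(s_a,s_{a+m})\ \sim\ (s_{a'},s_{a'+m})
\qquad\text{whenever } a'\equiv a \pmod m .
\end{equation}
For a rotation and a reflection, successive moves give
\begin{equation}\label{mixed}
(s_c,x^{-r})\ \sim\ (x^r,s_c)\ \sim\ (s_{c+2r},x^r)\ \sim\
(x^{-r},s_{c+2r}).
\end{equation}

\begin{lemma}[The closest pair]\label{closest}
Let $\vv$ be a sequence which generates $\Dn$ and contains at least three
reflections. Put $\de=2$ if $n$ is even and all these reflections are
conjugate, and $\de=1$ otherwise. If $s_e$ is conjugate to an entry of
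$\vv$, then
$$
\vv\ \sim\ (s_e,s_{e+\de},\dots).
$$
Moreover $x^\de$ and the rotations in $\vv$ generate $\langle x\rangle$.
\end{lemma}

\proof
Let $m$ be the least positive integer such that
$\vv\sim(s_a,s_{a+m},\vt)$ for some $a\in\bZ$ and some sequence $\vt$.
It exists, since two reflections can be moved to the front and an index
can be increased by $n$. Fix such $a$ and $\vt$. We claim that, for every
integer $b$,
\begin{equation}\label{claim}
\vt\sim(s_b,\dots)\quad\Longrightarrow\quad b\equiv a\pmod m .
\end{equation}
Indeed, choose $a'\equiv a\pmod m$ with $0<b-a'\leq m$. Sliding the
pair and then moving $s_b$ one place to the left, we get
$$
\vv\ \sim\ (s_{a'},s_{a'+m},s_b,\dots)\ \sim\ (s_{a'},s_b,\dots).
$$
By minimality $b-a'=m$, which proves \eqref{claim}.

Now $\vt$ contains a reflection, and each of its reflections
$s_b=s_{b+n}$ can be moved to its front. By \eqref{claim}, $m$ divides
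$b-a$ and $n$. If $x^r$ is an entry of $\vt$, then
$\vt\sim(x^r,s_c,\dots)$ for some $c$. By \eqref{mixed} both $s_c$ and
$s_{c+2r}$ can be brought to the front of $\vt$, so $m$ divides $2r$.

Let $q$ be the greatest common divisor of $m$ and all these exponents
$r$. The entries of $(s_a,s_{a+m},\vt)$ lie in $H(q,a)$ and generate
$\Dn$, so $q=1$. Hence $x^m$ and the rotations in $\vv$ generate
$\langle x\rangle$, and $m$ divides $2q=2$.

If $m=2$, then $n$ is even and all the indices have the parity of $a$, so
$\de=2$. If $m=1$, then $s_a$ and $s_{a+1}$ both occur, so $\de=1$.
Thus $m=\de$ and $e\equiv a\pmod\de$, and we conclude by \eqref{slide}.
\qed

\begin{lemma}[Translation of two reflections]\label{translate}
Let $\vu$ be either a single rotation or a pair $(s_e,s_{e+\de})$ with
$\de\in\{1,2\}$, and write $\Pi(\vu)=x^m$. For every sequence $\vp$ and
all $a,b,\ell\in\bZ$,
$$
(\vu,\ \vp,\ s_a,\ s_b)\ \sim\
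(\vu,\ \vp,\ s_{a+2\ell m},\ s_{b+2\ell m}).
$$
\end{lemma}

\proof
We have ${}^g\vu\sim\vu$ for every rotation $g$. This is clear if $\vu$
is a rotation. For the pair it follows from \eqref{slide}, because $g$
adds the same even number to both indices and $\de$ divides $2$.

Let $z=\Pi(\vp)$ and $\vu'={}^{z^{-1}}\vu$. Then $\Pi(\vu')=x^{\pm m}$,
with a sign depending only on $\vp$. Put $\vw=(s_a,s_b)$ and, with the
same sign, $\vw'=(s_{a\pm2m},s_{b\pm2m})$. Three applications of
\eqref{block} give
$$
(\vu,\vp,\vw)\ \sim\ (\vp,\vu',\vw)\ \sim\ (\vp,\vw',\vu')\ \sim\
({}^g\vu,\vp,\vw'),\qquad g=zx^{a-b}z^{-1}.
$$
As $g$ is a rotation, the last sequence is equivalent to
$(\vu,\vp,\vw')$. Repeating this equivalence in either direction gives
every $\ell$.
\qed

\subsection{Proof of Theorem \ref{main}}

Let $\vv,\vv'$ be Hurwitz vectors with $\nu(\vv)=\nu(\vv')$.
\medskip

\noindent 1. \emph{A common beginning.}
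We find a sequence $\vu$ such that
\begin{equation}\label{head}
\vv\sim(\vu,\vt),\qquad \vv'\sim(\vu,\vt'),\qquad
\langle\,\Pi(\vu),x^{r_1},\dots,x^{r_R}\,\rangle=\langle x\rangle .
\end{equation}
If $\vv$ has more than two reflections, take $\vu=(s_e,s_{e+\de})$ from
Lemma \ref{closest}; the same $e$ and $\de$ serve for both vectors. If it
has exactly two, let $\vu$ be empty. In this case, since $\Pi(\vv)=1$,
one reflection $s_a$ and the rotations already generate $\Dn$. They lie
in $H(q,a)$ for $q=\gcd(n,r_1,\dots,r_R)$, so $q=1$, as required.

In both cases $\nu(\vt)=\nu(\vt')$, and $\vt$ contains a reflection.
\medskip

\noindent 2. \emph{The rotations.}
Move the rotations of $\vt$ to its left end. They commute, so braids
permute them freely, and by \eqref{mixed} the one next to the first
reflection can be inverted. Hence we can turn them into $x^{\ul r}$.
Do the same in $\vt'$, and then move the reflections of $\vt'$ so that
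their classes come in the same order as in $\vt$. We obtain
$$
\vv\sim(\vu,\ x^{\ul r},\ s_{a_1},\dots,s_{a_N}),\qquad
\vv'\sim(\vu,\ x^{\ul r},\ s_{b_1},\dots,s_{b_N}),
$$
where $s_{b_j}$ is conjugate to $s_{a_j}$. We may thus choose the indices
so that every $b_j-a_j$ is even.
\medskip

\noindent 3. \emph{The reflections.}
Apply Lemma \ref{translate} to each $x^{r_i}$, and to $\vu$ if it is not
empty. By the last condition in \eqref{head}, we can in this way add any
even number to two consecutive indices $a_j,a_{j+1}$, leaving all other
entries unchanged. Doing so for $j=1,\dots,N-1$ in turn, we achieve
$s_{a_j}=s_{b_j}$ for all $j<N$. The two vectors have the same product,
so their last entries now agree as well. Therefore $\vv\sim\vv'$.

Two Hurwitz vectors of the same numerical type have the same $\nu$ after
an automorphism is applied to one of them. So they lie in one orbit of
$\sB_d\times\Aut(\Dn)$, and the geometric assertion follows from the
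facts recalled in Section 1.
\medskip

\noindent 4. \emph{The normal forms.}
For $n$ even, the automorphism $x\mapsto x$, $y\mapsto xy$ exchanges the
two classes of reflections, so we may assume that $\vv$ has $h$
reflections of even index and $k$ of odd index. It remains to see that
the vector $\vw$ listed in the theorem is a Hurwitz vector with
$\nu(\vw)=\nu(\vv)$.

The equality $\nu(\vw)=\nu(\vv)$ is clear for $n$ odd. For $n$ even,
apply the homomorphism $\Dn\to\bZ/2\bZ$, $x\mapsto1$, $y\mapsto0$, to
$\Pi(\vv)=1$. It gives $|\ul r|\equiv k\pmod 2$, so the last reflection
of $\vw$ has odd index, as it should (in case iii), $k$ is even).

The reflections of $\vw$ before the last one have product $s_c$, where
$c=1,\epsilon,3$ in the three cases respectively. Hence
$\Pi(\vw)=s_c\,s_{c+|\ul r|}\,x^{|\ul r|}=1$.

Finally, $\vw$ generates $\Dn$. With two reflections this follows from
\eqref{head}. With at least four, $\vw$ contains $s_0$ and $s_1$ in cases
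i) and ii). In case iii) it contains $s_1$ and $s_3$, whose product is
$x^{-2}=\Pi(\vu)$, and \eqref{head} applies again.
\qed

\begin{remark}\label{general}\normalfont
The same argument proves the theorem of \cite{Berger} quoted in the
Introduction. A subgroup of $\Dn$ is either abelian, and then braids just
permute the entries, or dihedral of order at least $6$. So it suffices
to compare two sequences which generate $\Dn$ and have the same $\nu$
and the same product, now arbitrary; we also allow $r_i=0$.
If there are at least three reflections, Steps 1--3 apply as they stand.
If there is only one, they apply with $\vu$ empty. If there are two,
Step 2 gives $(x^{\ul r},s_a,s_{a+m})$ and $(x^{\ul r},s_b,s_{b+m})$
with $b-a$ even, where we can take the same $m$ because the products
agree. By \eqref{slide} and Lemma \ref{translate}, $a$ can be changed by
multiples of $m$ and of the $2r_i$. Generation forces
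$\gcd(n,m,r_1,\dots,r_R)=1$, so modulo $n$ it can be changed by any even
number, and the two sequences are equivalent.
\end{remark}

\end{document}
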